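\documentclass[preprint]{elsarticle}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\op}[1]{\textnormal{\textsc{#1}}}
\newcommand{\rank}{\op{Rank}}

\begin{document}
\title{Range Sums on Grids Using Only Binary Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Navarro, Nekrich and Russo gave a space/time tradeoff for the sum, average and
variance of the values in a query rectangle, using $n\log n(1+1/t)$ bits for
$n$ points. We prove their theorem with less machinery: the only data structure
we import is a bitmap with constant-time rank. Our proof also covers small
value universes, where the original space analysis omits a term. The same tools
give short proofs of their other static results on statistical queries.
\end{abstract}
\maketitle

\section{Introduction}

A table with two search attributes and one measured attribute can be viewed as
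$n$ points on a grid, each carrying a value in $[0,W)$. A request such as ``the
total sales in this period and this price range'' then asks for the sum of the
values in a rectangle. On large tables we would like to answer it in little
more space than the data itself.

Willard \cite{Wil85} answered these queries in $O(\log n)$ time using
$O(n\log n)$ words. Chazelle \cite{Cha88} brought the space down to $O(n)$
words, with time $O(\log^{2+\epsilon}n)$. Navarro, Nekrich and Russo
\cite{NNR13} reached succinct space. For any $t\ge1$ they use
$n\log n(1+1/t)$ bits besides the coordinates and values, and their query time
is
\[
 O(\min(t\log W,\log n)\,t\log W\log n).
\]
This is their Theorem~6 and the first entry in their table of results, and we
regard it as their main theorem. Later work quotes it (e.g., \cite{Nav19}), and
we know of no other proof.

Their proof starts from a wavelet tree \cite{GGV03}, laid out without pointers.
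It samples the values in two ways: it keeps sums of blocks inside each node,
and it copies all the values at regularly spaced levels. The block sums of each
node are written in unary, compressed as a sparse bitmap \cite{OS07}, and
equipped with constant-time \op{Select}.

We keep both samplings, which we owe to them (the copies go back to
\cite{Cha88}). Our contribution is to remove the structures built around the
samples.

\begin{description}
\item[\rm No partial-sums structure.] A query already spends $\Omega(\log W)$
time per level on incomplete blocks in the worst case, so it gains nothing from
adding the complete ones in constant time. We write the block sums in binary
and add them column by column with \rank, in the manner of a bit-sliced index
\cite{OQ97}. Unary codes, sparse bitmaps and \op{Select} all disappear.

\item[\rm No nodes.] With the wavelet matrix of Claude, Navarro and
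Ord\'o\~nez \cite{CNO15}, a rectangle becomes $O(\log n)$ intervals of a single
sequence. We cut that sequence into blocks once, so there are no per-node
structures to lay out or locate.

\item[\rm No sampling when $W\le t$.] If the value is written in front of the
$y$-coordinate, as in a composite database key, a sum is just $W$ counting
queries.
\end{description}

The last item also closes a gap. The original proof charges $\log W+O(1)$ bits
for the sum of a block of $\tau=t\log W$ values. That sum can be any integer in
$[0,\tau(W-1)]$, so a term $\log\tau$ is missing. The term is harmless when
$W>t$, but for $W=2$ and growing $t$ it multiplies the space of the samples by
$\Theta(\log t)$.

The proof occupies Sections~\ref{sec:wm} and~\ref{sec:sum}. When
$t>\frac14\log n$, the bound $n\log n(1+1/t)$ is so tight that even rounding
$\log n$ up can violate it. Such terms are ignored in \cite{NNR13}; we remove
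them in \ref{app:round}, so that the theorem holds exactly as stated.
Sections~\ref{sec:min} to~\ref{sec:quant} are not needed for the main theorem.
They recover the other static statistical results of \cite{NNR13}, as listed in
Table~\ref{tab:results}.

\begin{table}[t]
\begin{center}\small
\begin{tabular}{l|l|l|l}
Operation & Keys used & In \cite{NNR13} & Here\\ \hline
\op{Sum}, \op{Avg}, \op{Var} & $y$, or $(w,y)$ & Thm.~6 & Thm.~\ref{thm:sum}\\
\op{Min}, \op{Max} & $y$ & Thm.~8 & Thm.~\ref{thm:min}\\
\op{Majority}, fixed $\alpha$ & $y$ and $(w,x)$ & Thm.~10 & Thm.~\ref{thm:maj}\\
\op{Quantile} and its applications & $w$, then $y$ & Thms.~11--13 &
Thm.~\ref{thm:quant}
\end{tabular}
\end{center}
\caption{The results we reprove and the keys of the wavelet matrices involved;
$w$ is the value of a point. Our statements of the last two display rounding
terms that are implicit in \cite{NNR13}.}
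\label{tab:results}
\end{table}

\section{Wavelet Matrices}\label{sec:wm}

Logarithms are binary, $W\ge2$, and $n$ exceeds a suitable constant. We use a
RAM whose words can hold a coordinate or a value. For a bitmap $B$, let
$\rank(B,b,i)$ be the number of bits equal to $b$ in $B[0,i)$. The main theorem
uses one external result.

\begin{lemma}[\cite{Pat08}]\label{lem:rank}
A bitmap of length $N$ can be stored in $N+O(N/\log^2N)$ bits so that \rank,
and hence access to any bit, takes constant time.
\end{lemma}

We recall the wavelet matrix \cite{CNO15}. Let $L_0$ be a list of $n$ items,
each with an $h$-bit \emph{key}. Keys may repeat, and their bits are numbered
from the most significant one. For $0\le r<h$, the bitmap $B_r$ holds bit $r$
of each key in $L_r$. The list $L_{r+1}$ consists of the items of $L_r$ with a
$0$ there, followed by those with a $1$, each group keeping its order. Only the
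bitmaps are stored. With $R(r,b,i)=\rank(B_r,b,i)+b\cdot\rank(B_r,0,n)$, the
items of $L_r[i,j)$ whose bit $r$ equals $b$ form the interval
\begin{equation}\label{eq:step}
 L_{r+1}[R(r,b,i),\,R(r,b,j)).
\end{equation}

Given a range of $L_0$, let $I(s)$ denote the items in that range whose key
starts with the bit string $s$. By (\ref{eq:step}) and induction, $I(s)$ is an
interval of $L_{|s|}$, and its endpoints give those of $I(s0)$ and $I(s1)$ in
constant time.

\begin{lemma}\label{lem:wm}
For $h=O(\log n)$, the wavelet matrix takes $nh+o(n)$ bits and supports the
following operations.
\begin{enumerate}
\item[(a)] From the position of an item in $L_r$, obtain bit $r$ of its key and
its position in $L_{r+1}$, in constant time.
\item[(b)] Partition the items of a range of $L_0$ whose keys lie in
$[k_0,k_1]$ into $O(h)$ intervals $I(s)$, and thereby count them, in time
$O(h)$.
\end{enumerate}
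\end{lemma}
\begin{proof}
The space follows from Lemma~\ref{lem:rank}, and (a) is (\ref{eq:step}) with
$j=i+1$. For (b), start with $s$ empty. If all the $h$-bit numbers with prefix
$s$ lie in $[k_0,k_1]$, output $I(s)$. If some but not all do, recurse on $s0$
and $s1$. In the latter case $s$ is a proper prefix of $k_0$ or $k_1$, so this
happens at most $2h$ times.
\end{proof}

\subsection{Representation of Grids}

We follow the conventions of \cite{NNR13}. Binary searches in the sorted
coordinates reduce the problem to an $n\times n$ grid with one point in each
row and each column. Point $p$ has an integer value $w(p)\in[0,W)$. From now on
\[
 h=\lceil\log n\rceil,\qquad u=\lceil\log W\rceil,\qquad m=\min(n,W).
\]
Space bounds exclude the sorted coordinates and an allowance of $nu$ bits for
the values. Unless we say otherwise, $L_0$ lists the points in $x$-order, so
the $x$-range of a query $Q=[x_0,x_1]\times[y_0,y_1]$ is a range of $L_0$.

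\section{Range Sum, Average, and Variance}\label{sec:sum}

\begin{theorem}\label{thm:sum}
For every $t\ge1$, a set of $n$ points with values in $[0,W)$ can be
represented in $n\log n(1+1/t)$ bits so that $\op{Sum}(Q)$, $\op{Avg}(Q)$ and
$\op{Var}(Q)$ take time $O(\min(t\log W,\log n)\,t\log W\log n)$ for any
rectangle $Q$.
\end{theorem}
\begin{proof}
We compute $M_d=\sum_{p\in Q}w(p)^d$ for $d=0,1,2$, with $0^0=1$. The three
answers are then $M_1$, $M_1/M_0$ and $M_2/M_0-(M_1/M_0)^2$. We first obtain
the stated time, for any integer $t\le\log^2n$, within
\begin{equation}\label{eq:space}
 nh+o(n)+O((n\log n)/t)\quad\text{bits.}
\end{equation}

\emph{Case $W\le t$.} Give each point $p=(x,y)$ the key $w(p)2^h+y$. The
wavelet matrix takes $nu+nh+o(n)$ bits, of which $nu$ are the allowance. For
each $c\in[0,W)$, Lemma~\ref{lem:wm}(b) on the keys $[c2^h+y_0,\,c2^h+y_1]$
gives the number $n_c$ of points of value $c$ in $Q$. So $M_d=\sum_c c^dn_c$
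is found in time $O(W\log n)=O(t\log n)$.

\emph{Case $W>t$.} Use $y$ as the key and let $\tau=tu$. Let $V$ be the
sequence of $n(h+1)$ values read along $L_0L_1\cdots L_h$. By
Lemma~\ref{lem:wm}(b), $M_d$ is a sum of $d$-th powers over $O(h)$ intervals of
$V$. In place of $V$ we store two things.

First, we store the values along $L_h,L_{h-\tau},L_{h-2\tau},\ldots$. Those of
$L_h$ use the allowance, and the others take
$nu\lfloor h/\tau\rfloor\le nh/t$ bits. We can now read any entry of $V$ in
time $O(\min(\tau,h))$, by applying Lemma~\ref{lem:wm}(a) until we reach one of
these lists.

Second, we cut $V$ into blocks of $\tau$ entries, ignoring any remainder. The
$d$-th powers in a block add up to less than $\tau W^2<W^4$, so their sum fits
in $4u$ bits. For $j<4u$, let $D_{d,j}[k]$ be the binary digit of weight $2^j$
in the sum for block $k$. We concatenate all the $D_{d,j}$ into one bitmap with
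\rank, of length at most $12un(h+1)/\tau=O((n\log n)/t)$. Blocks
$a,\ldots,b-1$ then contribute
\[
 \sum_{j<4u}2^j\cdot\bigl(\text{number of $1$s in }D_{d,j}[a,b)\bigr),
\]
which takes $O(u)$ \rank\ queries.

An interval of $V$ consists of a run of whole blocks and fewer than $2\tau$
other entries, which we read one by one. The query time is
$O(h(u+\tau\min(\tau,h)))$, as required.

Finally, replacing $t$ by $\lceil Ct\rceil$, for a large constant $C$, makes
the last term of (\ref{eq:space}) at most $(n\log n)/(2t)$ and costs a constant
factor in time. For $t\le\frac14\log n$ we also have
$nh+o(n)\le n\log n+2n\le n\log n+(n\log n)/(2t)$, which gives the stated
space. For larger $t$ only an excess of $O(n)$ bits remains, and
\ref{app:round} removes it.
\end{proof}

\section{Range Minima and Maxima}\label{sec:min}

As in \cite{NNR13}, we use Fischer's encoding \cite{Fis10}: for a sequence of
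$K$ numbers, $2K+o(K)$ bits suffice to locate the minimum of any range in
constant time, without access to the sequence. One instance serves the whole
grid, and the values need not be replaced by their ranks.

\begin{theorem}\label{thm:min}
For every $t\ge1$, there is a representation in $n\log n(1+1/t)$ bits on which
$\op{Min}(Q)$ and $\op{Max}(Q)$ take time $O(\min(t\log m,\log n)\,t\log n)$.
\end{theorem}
\begin{proof}
Let $t$ be an integer. Take the key $y$, the sequence $V$ and the stored values
from the second case above; none of these needs $W>t$. An entry of $V$ is read
in time $O(\min(t\log W,\log n))$. We may write $m$ for $W$ here, since for
$W>n$ both minima equal $\log n$.

Cut $V$ into blocks of $t$ entries and encode the sequence of block minima in
$O((n\log n)/t)$ bits. The minimum of an interval lies in the best of its whole
blocks or among its fewer than $2t$ other entries. So a query reads
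$O(t\log n)$ entries. Maxima are symmetric. The space is (\ref{eq:space}), and
we finish as in Theorem~\ref{thm:sum}.
\end{proof}

\section{Range Majority for Fixed $\alpha$}\label{sec:maj}

In this section and the next, values have $v=\lceil\log m\rceil$ bits. If
$W>n$, we ensure this by spending the allowance on a sorted array of the
distinct values and working with indices into it. An \emph{$\alpha$-majority}
of a set of points is a value taken by more than a fraction $\alpha$ of them.
We find candidates by covering an interval with blocks of comparable length, an
idea from \cite{KN08,DHMNS11}.

\begin{theorem}\label{thm:maj}
For constant $0<\alpha<1$ and every $t\ge1$, there is a representation in
$n((2+1/t)\log n+\log m)+O(n)$ bits that lists the $\alpha$-majorities of $Q$
in time $O(t\log m\log^2n)$.
\end{theorem}
\begin{proof}
Keep the matrix with key $y$, which defines $V$. Add a second matrix that lists
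the points in $y$-order and has keys $w(p)2^h+x$. Together they take
$n(2h+v)+o(n)$ bits. The second counts the occurrences of any value in $Q$ in
time $O(\log n)$. By Lemma~\ref{lem:wm}(a), the same time suffices to read an
entry of an interval $I(s)$: the first matrix gives the bits of $y$ that follow
$s$, and the second gives the value at position $y$.

Let $\tau=\lceil Ct\rceil v$. For each $\beta=\tau,2\tau,4\tau,\ldots$ below
$2|V|$, cut $V$ into blocks of length $\beta$, the last possibly shorter. For
each block, list the fewer than $4/\alpha$ values that occur in it more than
$\alpha\beta/4$ times. There are $O(|V|/\tau)$ blocks in all, so the lists take
at most $(n\log n)/t$ bits for a large enough constant $C$.

An $\alpha$-majority of $Q$ is an $\alpha$-majority of one of its $O(\log n)$
intervals. If an interval has length $\lambda\le\tau$, we take all its entries
as candidates. Otherwise we choose $\beta$ with $\lambda\le\beta<2\lambda$. The
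interval meets at most two blocks of that length. Each of its
$\alpha$-majorities occurs more than $\alpha\beta/2$ times, and so is listed
for one of those blocks. This gives $O(\tau\log n)$ candidates. We discard
repetitions and count each of the others in $Q$.
\end{proof}

\section{Range Median and Quantiles}\label{sec:quant}

We search the values digit by digit, as in \cite{NNR13}. One matrix per digit
replaces their tree of grids and its two families of coordinate maps.

\begin{theorem}\label{thm:quant}
For every $\ell\in[2,m]$, there is a representation in
$n\log n\lceil\log_\ell m\rceil+O(n\log m)$ bits that finds the $k$-th smallest
value in $Q$, or the successor or predecessor of a value in $Q$, in time
$T=O(\ell\log n\log_\ell m)$. It lists the $\alpha$-majorities of $Q$, for
$\alpha$ given with the query, in time $O(T/\alpha)$.
\end{theorem}
\begin{proof}
Build the matrix with key $w(p)$. Split the $v$ key bits into at most
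$\lceil\log_\ell m\rceil$ digits of at most $\lceil\log\ell\rceil$ bits.
Whenever the first $r>0$ bits form a whole number of digits, build a matrix
with initial list $L_r$ and key $y$. This fits in the stated space. For $|s|=r$,
the points of $Q$ whose value starts with $s$ are those of $I(s)$ with
$y\in[y_0,y_1]$, so we can count them in time $O(\log n)$.

To find the next digit of the $k$-th smallest value, try its fewer than $2\ell$
choices in increasing order. Stop if the count is at least $k$; otherwise
subtract the count from $k$ and go on. Over all digits this takes time $T$.

Following instead the digits of a given value, and adding the counts of the
smaller choices, we learn how many values in $Q$ are below it and how many
equal it. Its successor or predecessor is then one quantile query. Finally, if
$Q$ has $N$ points, every $\alpha$-majority occupies a rank divisible by
$\lfloor\alpha N\rfloor+1$. We find and count the values at these fewer than
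$1/\alpha$ ranks.
\end{proof}

\section{Conclusions}

The range-sum tradeoff of Navarro, Nekrich and Russo needs nothing beyond
arrays and binary \rank, and it holds as stated for all $t$ and $W$. We have
not improved their bounds, nor treated their geometric queries or dynamic
structures. It would be interesting to simplify the dynamic range sums in the
same way. The obstacle is that one update may change $\Theta(\log W)$ digits of
a block sum at every level.

\appendix

\section{Removing the Rounding Terms}\label{app:round}

Let $t>\frac14\log n$. We show that $n\log n$ bits suffice for
Theorems~\ref{thm:sum} and~\ref{thm:min}, by storing the last few bits of the
$y$-coordinates as small permutations.

Choose the integer $g$ with $16<n/2^g\le32$, and let
$\sigma=\lceil n/2^g\rceil\in[17,32]$. The \emph{band} of a point is the
$g$-bit number $\lfloor y/\sigma\rfloor$. Build the structure with the band in
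place of $y$, with $g$ in place of $h$, and with $t'=\lceil C\log n\rceil$ in
place of $t$. Since $t'=O(t)$, the time bound holds. For a large constant $C$,
the space (\ref{eq:space}) is at most $ng+n/2+o(n)$. This structure handles the
bands whose rows all lie in $[y_0,y_1]$.

At most two other bands meet $Q$. To handle them, order the points of every
band by key, breaking ties by $x$, and store the permutation from this order to
the $y$-order in $\lceil\log\sigma!\rceil$ bits. A band has one possible key,
or $W\le t'$ of them in the first case of Theorem~\ref{thm:sum}. For each such
key $s$ we compute $I(s)$ twice, for $[x_0,x_1]$ and for all of $L_0$. The
first interval lies inside the second, which lists all the points with key $s$
in $x$-order. So we learn which places in the order of the band have
$x\in[x_0,x_1]$. The permutation gives their $y$-coordinates. Their values come
from the key or from the stored values of the last list. All this takes time
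$O(t'\log n)$.

Since $g\le\log n-\log(\sigma-1)$ and
$\sigma!\le e\sqrt\sigma\,(\sigma/e)^\sigma$, we have
\begin{align*}
 g+\frac{\lceil\log\sigma!\rceil}{\sigma}
 &\le\log n+\log\frac{\sigma}{\sigma-1}-\log e
      +\frac{1+\log(e\sqrt\sigma)}{\sigma}\\
 &\le\log n+0.09-1.44+0.27\;<\;\log n-1 .
\end{align*}
There are $\lceil n/\sigma\rceil$ nonempty bands, so the total space is at most
$n(\log n-1)+n/2+o(n)\le n\log n$ bits.

\end{document}
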